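\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\saw}{\operatorname{saw}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\uM}{\underline{M}}
\newcommand{\ve}{\varepsilon}

\title{Optimal balance conditions for parabolic equations in Musielak--Orlicz spaces and non-uniqueness in absence of Lavrentiev's phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

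\begin{abstract}
We consider the equation $\partial_tu-\dv A(t,x,\nabla u)=f$, where $A$ is monotone and its growth is described by an $N$-function $M(t,x,\xi)$ that is only measurable in time. Well-posedness of this problem has been attributed to density of smooth functions in the energy space. We show that density is not sufficient, and we find the optimal conditions.

Let $K(s)$ measure the variation of $M$ over distances $1/s$ for $|\xi|\le s$. For isotropic $M$ with doubling conjugate, the Dirichlet problem is well posed if $\int^\infty\frac{ds}{sK(s)}=\infty$. For fully anisotropic $M$ on the torus, the condition is $\int^\infty\frac{ds}{sK(s)\log s}=\infty$ under polynomial growth, and boundedness of $K$ under arbitrary growth. Whenever the respective condition fails, there is an $M$ without Lavrentiev's phenomenon for which every bounded initial datum has a continuum of bounded solutions. Neither the energy equality nor renormalization restores uniqueness. For the $p(t,x)$-Laplacian the critical modulus of continuity is $(\inf p)\log\log(1/r)/\log(1/r)$.
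\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much spatial regularity of the modular function $M$ is needed for uniqueness in the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-\dv A(t,x,\nabla u)=f&\text{in }\OT=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $M$ governs the growth of $A$. The existing theory imposes a balance condition that rules out Lavrentiev's phenomenon. We find how far this condition can be weakened, and we show that beyond the threshold uniqueness is lost for a different reason. For instance, there is a continuous exponent $p(t,x)$, locally Lipschitz away from a single instant, with the following properties.
\begin{itemize}
\item Smooth functions are dense in the energy space and in each of its time slices.
\item The equation $\partial_tu=\dv(|\nabla u|^{p(t,x)-2}\nabla u)$ has a continuum of bounded solutions for every bounded initial datum.
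\item For some smooth data, a continuum of these solutions are renormalized and satisfy the energy equality at all other times.
\end{itemize}

\subsubsection*{Musielak--Orlicz spaces}

In Orlicz--Sobolev spaces smooth functions are dense in the modular topology \cite{Go}. When $M$ depends on the point this may fail, which is Lavrentiev's phenomenon; see \cite{Zh1,ELM,BDS}. Density is restored if the values of $M$ at neighbouring points are comparable for gradients that are not too large \cite{BCh,HO}. For stationary problems the comparison constant is known to be allowed to degenerate slowly. Zhikov \cite{Zh2} treated exponents with modulus of continuity $\kappa\log\log(1/r)/\log(1/r)$ for small $\kappa$. Borderline counterexamples are given in \cite{BS}, and exponentially integrable weights are studied in \cite{Zh3,APS}.

\subsubsection*{Parabolic equations in generalised Orlicz spaces}

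For a measurable exponent $p(t,x)$, solutions were constructed by Alkhutov and Zhikov \cite{AZ1}. Uniqueness and the energy equality were proved for log-H\"older exponents in \cite{DNR,AZ2}. Our starting point is the work of Chlebicka, Gwiazda and Zatorska-Goldstein \cite{CGZ}, who treated fully anisotropic $N$-functions of arbitrary growth, balanced in both $t$ and $x$. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} removed the regularity in time. They obtained existence in general and uniqueness for isotropic $M$. See also \cite{BGSW} for fluids, and \cite{KKO,KO} for recent approximation results in parabolic double phase spaces. The uniqueness theorems just listed require a uniformly bounded comparison constant.

According to \cite{CGZ}, the balance condition is needed only to obtain density of smooth functions. Uniqueness is also asserted there whenever $M,M^*\in\Delta_2$. Corollaries~\ref{cor:px} and~\ref{cor:dp} below show that uniqueness can fail even when both density and doubling hold. They do not conflict with the results obtained there under the balance condition.

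\subsubsection*{Our objectives}

Let $N\ge2$. Throughout, $\Omega$ is a bounded Lipschitz domain in $\R^N$ or the torus $(\R/4\mathbb Z)^N$. On the torus the boundary condition is dropped. Let $M$ be an $N$-function (Definition~\ref{def:N}) and fix $c_A\in(0,1]$. As in \cite{CGZ} we assume:
\begin{itemize}
\item[($\mathcal A$1)] $A:\OT\times\R^N\to\R^N$ is a Carath\'eodory function;
\item[($\mathcal A$2)] $M(t,x,\xi)\le A(t,x,\xi)\cdot\xi$ and $c_AM^*(t,x,A(t,x,\xi))\le M(t,x,\xi)$;
\item[($\mathcal A$3)] $(A(t,x,\xi)-A(t,x,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
Put $V^M=\{u\in L^1(0,T;W^{1,1}_0(\Omega)):\nabla u\in L_M\}$ and abbreviate $A=A(t,x,\nabla u)$. A \emph{weak solution} is a function $u\in V^M\cap L^\infty(0,T;L^2(\Omega))$ with $A\in L_{M^*}$ that satisfies \eqref{eq} when tested with $C_c^\infty([0,T)\times\Omega)$. It is \emph{renormalized} if
\begin{equation}\label{ren}
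\partial_t\beta(u)-\dv(\beta'(u)A)+\beta''(u)A\cdot\nabla u=\beta'(u)f\quad\text{in }\mathcal D'(\OT)
\end{equation}
for all $\beta\in C^2(\R)$ with $\beta''$ compactly supported. Writing $\|\cdot\|$ for the norm of $L^2(\Omega)$, the \emph{energy equality} at time $t$ reads
\begin{equation}\label{energy}
\tfrac12\|u(t)\|^2+\int_0^t\!\!\int_\Omega A\cdot\nabla u=\tfrac12\|u_0\|^2+\int_0^t\!\!\int_\Omega fu.
\end{equation}
We call \eqref{eq} \emph{well posed} if, for every $A$ as above, every $u_0\in L^2(\Omega)$ and every $f\in L^1(0,T;L^2(\Omega))$, it has exactly one weak solution, and this solution belongs to $C([0,T];L^2(\Omega))$, is renormalized, and satisfies \eqref{energy} for all $t$.

Let $K:[1,\infty)\to[1,\infty)$ be nondecreasing. For a ball $\mathcal B$, denote by $M_{\mathcal B}(t,\cdot)$ the greatest convex minorant of $\operatorname{ess\,inf}_{y\in\mathcal B\cap\Omega}M(t,y,\cdot)$. Our balance condition is the following.
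\begin{itemize}
\item[($\mathcal M_K$)] There is $0\le h\in L^1(\OT)$ such that for a.e.\ $t$, all large $s$ and every ball $\mathcal B$ of radius $1/s$,
\[
M\big(t,x,\xi/K(s)\big)\le M_{\mathcal B}(t,\xi)+h(t,x)\qquad\text{for a.e. }x\in\mathcal B\cap\Omega\text{ and all }|\xi|\le s.
\]
\end{itemize}
The balance conditions of \cite{CGZ,BGS} correspond to bounded $K$. The behaviour we find for large $K$ is described in the next definition.

\begin{defi}\label{def:gap}
We say that $M$ has a \emph{parabolic gap} at $t_*\in(0,T)$ if (G1) holds, and (G2) and (G3) hold for $f=0$ and every $A$ satisfying ($\mathcal A$1)--($\mathcal A$3).
\begin{itemize}
\item[(G1)] Lavrentiev's phenomenon is absent: $C_c^\infty(\OT)$ is modularly dense in $V^M$, and for every $t$ the space $C_c^\infty(\Omega)$ is norm dense in $\{v\in W_0^{1,1}(\Omega):\nabla v\in L_{M(t,\cdot,\cdot)}\}$.
\item[(G2)] For every $u_0\in L^\infty(\Omega)$ there is a continuum of bounded weak solutions. All weak solutions coincide on $[0,t_*)$.
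\item[(G3)] There is a nonempty subset of $L^\infty(\Omega)$, open in the $L^2$ norm, such that for each $u_0$ in it:
\begin{itemize}
\item no weak solution belongs to $C([0,T];L^2(\Omega))$;
\item some bounded weak solution is not renormalized and violates \eqref{energy} for all $t>t_*$;
\item a continuum of bounded weak solutions are renormalized and satisfy \eqref{energy} for all $t\ne t_*$.
\end{itemize}
\end{itemize}
\end{defi}
Every $M$ that we construct admits a field $A$ satisfying ($\mathcal A$1)--($\mathcal A$3); see Section~\ref{app:A}.

\subsubsection*{Main results}

We begin with isotropic $M$, that is, $M$ depending on $\xi$ only through $|\xi|$. We write $M\in\nabla_2$ if there is $L>1$ such that $M(t,x,L\xi)\ge2LM(t,x,\xi)$ for all large $|\xi|$, uniformly in $(t,x)$. No $\Delta_2$ condition on $M$ is imposed.

\begin{theo}[Isotropic setting]\label{th:iso}
If
\begin{equation}\label{osg}
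\int^\infty\frac{ds}{sK(s)}=\infty,
\end{equation}
then \eqref{eq} is well posed for every isotropic $M\in\nabla_2$ satisfying $(\mathcal M_K)$. If \eqref{osg} fails, then some isotropic $M\in\nabla_2$ satisfying $(\mathcal M_K)$ has a parabolic gap.
\end{theo}

Anisotropy changes the threshold. Under arbitrary growth, the bounded balance condition cannot be relaxed at all.

\begin{theo}[Fully anisotropic setting]\label{th:aniso}
Consider one of the following classes of $N$-functions, with the accompanying condition on $K$:
\begin{itemize}
\item[(a)] $c|\xi|^p\le M(t,x,\xi)\le C|\xi|^q$ for $|\xi|\ge1$, where $1<p<q$ are fixed, with $\displaystyle\int^\infty\frac{ds}{sK(s)\log s}=\infty$;
\item[(b)] $M(\cdot,\cdot,\xi)\in L^\infty(\OT)$ for every $\xi$, with $K$ bounded.
\end{itemize}
If the condition on $K$ holds and $M$ is a member of the class satisfying $(\mathcal M_K)$, then every weak solution is renormalized. Moreover, \eqref{eq} is well posed provided that
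\begin{equation}\label{bdry}
\Omega\text{ is the torus,}\quad\text{or }M\text{ is isotropic,}\quad\text{or }\Omega\text{ is a cube and }M\text{ is even in each }\xi_i.
\end{equation}
If the condition on $K$ fails, then for every $\Omega$ some member of the class, even in each $\xi_i$ and satisfying $(\mathcal M_K)$, has a parabolic gap.
\end{theo}

We do not know whether \eqref{bdry} can be dropped. This is open already for bounded $K$; compare \cite{BGS}. The thresholds are optimal for classes of $N$-functions, and they are attained by the standard model equations.

\begin{coro}[Variable exponent]\label{cor:px}
Let $M=|\xi|^{p(t,x)}$ with $p$ bounded and $\inf p=p_->1$. Suppose that for small $r=|x-y|$
\begin{equation}\label{modulus}
|p(t,x)-p(t,y)|\le\frac{\kappa\log\log(1/r)+C}{\log(1/r)}.
\end{equation}
If $\kappa\le p_-$, then \eqref{eq} is well posed. For all $\kappa>p_->1$ there is a continuous exponent satisfying \eqref{modulus}, locally Lipschitz for $t\ne t_*$, such that $M$ has a parabolic gap at $t_*$.
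\end{coro}

\begin{coro}[Double phase]\label{cor:dp}
Let $M=|\xi|^p+a(t,x)|\xi|^q$ with $1<p<q$, $\alpha\in(0,1]$ and $0\le a\in L^\infty(0,T;C^{0,\alpha}(\overline\Omega))$. If $q\le p+\alpha$, then \eqref{eq} is well posed. If $q>p+\alpha$, there is such an $a$, positive and locally Lipschitz for $t\neq t_*$, for which $M$ has a parabolic gap at $t_*$.
\end{coro}

The positive half of Corollary~\ref{cor:dp} is essentially in \cite{BGS}. For $p>N$ and $p+\alpha<q<p(1+\alpha/N)$, the time slices satisfy the elliptic no-gap condition of \cite{ELM} uniformly in $t$, and uniqueness still fails.

\begin{coro}[Linear equations]\label{cor:lin}
Let $M=a(t,x)|\xi|^2$ with $a\ge1$. If $\exp(c\sqrt a)\in L^1(\OT)$ for some $c>0$, then \eqref{eq} is well posed. For every $\theta\in(0,1/2)$ there is an $a$ with $\exp(a^\theta)\in L^1(\OT)$, locally Lipschitz for $t\ne t_*$, for which $M$ has a parabolic gap at $t_*$.
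\end{coro}

\begin{rem}[Fluids]
Let $u$ solve the $p(t,x)$-Laplace equation on the two-dimensional torus. Then $v=(0,0,u)$ solves
\[
\partial_tv+\dv(v\otimes v)=\dv\big(2|\sqrt2Dv|^{p(t,x)-2}Dv\big),\qquad\dv v=0,
\]
where $Dv$ is the symmetric gradient. So Corollary~\ref{cor:px} gives unforced electrorheological flows with a continuum of energy solutions issuing from one smooth datum. The exponent is continuous and its infimum can be arbitrarily large.
\end{rem}

\subsection*{Methods}

For the positive results we test the equation with the $L^2$-projection of $u$ onto Lipschitz functions, localized on small cubes. This projection is the gradient of a functional that does not depend on time. Hence the time derivative causes no error, in contrast with the parabolic Lipschitz truncation of \cite{KL}. The contraction properties of the projection are in the spirit of \cite{BrSt,BC}, and its structure is familiar from mass transport \cite{EG}. We bound the defect in the energy equality by $K(\lambda)$ times the energy carried by gradients of size about $\lambda$. Then we sum over the levels $\lambda$, as is done for elliptic problems in \cite{Le,Zh2}.

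The counterexamples use a variant of Depauw's flow \cite{De}. Self-similar mixing, and the anomalous dissipation it causes in the presence of a drift, are studied in \cite{ACM,DEIJ}. Our equation has no drift. However, the flux of a transported function can be taken tangent to its level sets. It can then be concentrated in thin layers where the function is constant and $M$ is large. In this way diffusion alone performs a rearrangement, with a loss of energy of order $1/K$. The idea that averaging can rearrange a function almost reversibly appears in Komisarski's work on conditional expectations \cite{Ko}.

\section{Analytical framework}

\begin{defi}\label{def:N}
A function $M:\OT\times\R^N\to[0,\infty)$ is an \emph{$N$-function} if:
\begin{itemize}
\item it is convex and even in $\xi$, and $M(t,x,0)=0$;
\item $M(\cdot,\cdot,\xi)\in L^1(\OT)$ for every $\xi$;
\item $M(t,x,\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, uniformly in $(t,x)$.
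\end{itemize}
\end{defi}

This is slightly more general than the definition in \cite{CGZ}. All our examples, except the one in Corollary~\ref{cor:lin}, satisfy that definition too.

We often omit $(t,x)$. The conjugate of $M$ is $M^*(\eta)=\sup_\xi(\xi\cdot\eta-M(\xi))$. A field $\xi$ belongs to $L_M$ if $M(\xi/c)\in L^1(\OT)$ for some $c>0$. A sequence $\xi_j$ converges modularly to $\xi$ if $\int M((\xi_j-\xi)/c)\to0$ for some $c>0$. By Young's inequality, $\xi\cdot\eta\in L^1$ whenever $\xi\in L_M$ and $\eta\in L_{M^*}$.

Set $M^+(s)=\max_{|\xi|=s}M(\xi)$ and $M^-(s)=\min_{|\xi|=s}M(\xi)$. Both ratios $M^\pm(s)/s$ are nondecreasing, $M^+(s)\in L^1(\OT)$, and
\begin{equation}\label{young}
s|\eta|\le M^*(\eta)+M^+(s).
\end{equation}
In particular $L_{M^*}\subset L^1$. If $u\in L^\infty(0,T;L^2)$ and $\partial_tu=\dv\sigma+f$ with $\sigma,f\in L^1$, we always use the representative of $u$ that is weakly continuous in $L^2(\Omega)$. For $k<l$ put
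\[
T_{k,l}(r)=\max\{k,\min\{r,l\}\},\qquad B_{k,l}(r)=\max_{k\le v\le l}(rv-v^2/2),\qquad\text{so that }B_{k,l}'=T_{k,l}.
\]

All positive results follow from one hypothesis.
\begin{itemize}
\item[($\mathcal S$)] $M$ satisfies $(\mathcal M_K)$, and there are levels $\lambda_n\ge1$ with $\lambda_{n+1}\ge4\lambda_n$ such that
\begin{equation}\label{sep}
\frac{M^+(\lambda_n)}{\lambda_n}\le\frac12\,\frac{M^-(\lambda_{n+1})}{\lambda_{n+1}}\quad\text{a.e. in }\OT,\qquad\sum_n\frac1{K(\lambda_n)}=\infty.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:S}
The hypotheses of the positive parts of Theorems~\ref{th:iso} and~\ref{th:aniso} imply $(\mathcal S)$.
\end{lem}
\begin{proof}
In Theorem~\ref{th:iso} we may assume $L\ge4$, by iteration, and take $\lambda_n=L^n$. In case (a) of Theorem~\ref{th:aniso} take $\lambda_n=\exp(\gamma^n)$ with $\gamma>(q-1)/(p-1)$. In both cases we start from a large $n$. Since $K$ is monotone, the series in \eqref{sep} diverges together with the corresponding integral. In case (b) choose $\lambda_{n+1}$ inductively, using the uniform superlinearity of $M$.
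\end{proof}

\section{Approximation}

In this section we fix $k<l$ and write $\sT=T_{k,l}$ and $\sB=B_{k,l}$.

\subsection{Projection onto Lipschitz functions}

Let $Q$ be the cube of side $\ell$ centred at $0$, let $\lambda>0$, and put $L=2\sqrt N\lambda$. Let $\mathcal K$ be the set of $L$-Lipschitz functions $\overline Q\to[k,l]$. For $u\in L^2(Q)$ define
\[
e(u)=\max_{v\in\mathcal K}\int_Q\big(uv-v^2/2\big).
\]
The maximizer is the $L^2$-projection $Pu$ of $u$ onto $\mathcal K$. It is characterized by
\begin{equation}\label{VI}
\int_Q(u-Pu)(\phi-Pu)\le0\qquad\text{for all }\phi\in\mathcal K.
\end{equation}
The functional $e$ is of class $C^1$, with gradient $P$. Since $\mathcal K$ is compact in $C(\overline Q)$, weak convergence $u_j\rightharpoonup u$ implies that $Pu_j\to Pu$ uniformly and $e(u_j)\to e(u)$.

\begin{lem}\label{lem:P}
Let $u,u'\in L^2(Q)$.
\begin{itemize}
\item[(i)] $\int_Q(Pu-Pu'-c)_+\le\int_Q(u-u'-c)_+$ for every $c\ge0$. In particular, $P$ preserves order and is a contraction in $L^1$ and in $L^\infty$.
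\item[(ii)] $Pu=\sT(u)$ a.e.\ in $\{|\nabla Pu|<L\}$.
\item[(iii)] If $u\in W^{1,1}(Q)$, then with $C=C(N,l-k)$,
\[
\lambda\int_Q|Pu-\sT(u)|+\int_Q|\nabla(Pu-\sT(u))|\le C\int_Q|\nabla u|\one_{\{|\nabla u|>\lambda\}}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $v=Pu$ and $v'=Pu'$.

(i) Let $\vartheta=\min\{(v-v'-c)_+,\ve\}$. The values and the gradients of $v-\vartheta$ and $v'+\vartheta$ are convex combinations of those of $v$ and $v'$. So both functions lie in $\mathcal K$. Adding the two inequalities \eqref{VI} gives $\int(v-v')\vartheta\le\int(u-u')\vartheta$. Divide by $\ve$ and let $\ve\to0$.

(ii) For $0\le\eta\in C(\overline Q)$ put
\[
v_\ve(x)=\min_{y\in\overline Q}\Big[v(y)+L\max\{|x-y|,\ve\eta(y)\}\Big].
\]
This function is $L$-Lipschitz, and $v\le v_\ve\le v+L\ve\eta$. At an interior point $x$ where $v$ is differentiable,
\[
(v_\ve(x)-v(x))/\ve\to\eta(x)\big(L-|\nabla v(x)|\big).
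\]
For the upper bound, take $y$ at distance $\ve\eta(x)$ from $x$ in the direction of $-\nabla v(x)$. For the lower bound, note that $v(y)+L|x-y|$ is nondecreasing along rays from $x$. Hence it suffices to estimate on the ball $|x-y|\le\ve\eta(x)$, where the first-order expansion of $v$ applies.

Taking $\phi=\min\{v_\ve,l\}$ in \eqref{VI} and letting $\ve\to0$, we get
\[
\int_Q(u-v)\,\eta\,(L-|\nabla v|)\one_{\{v<l\}}\le0.
\]
As $\eta$ is arbitrary, $u\le v$ a.e.\ in $\{|\nabla v|<L,\ v<l\}$. By symmetry, $u\ge v$ a.e.\ in $\{|\nabla v|<L,\ v>k\}$. Together these give (ii).

(iii) Reflect $u$ evenly to a function on the torus of side $2\ell$. By uniqueness of projections, its projection onto the $L$-Lipschitz functions with values in $[k,l]$ is the even reflection of $v$. On the torus (i) holds with the same proof, and the projection commutes with translations. Apply (i) and its symmetric version to $u$ and $u(\cdot+\ve e_i)$, with $c=\lambda\ve$. Dividing by $\ve$ and letting $\ve\to0$ yields
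\[
\int_Q(|\partial_iv|-\lambda)_+\le\int_Q(|\partial_iu|-\lambda)_+.
\]
At each point of $F=\{|\nabla v|=L\}$ some $|\partial_iv|$ is at least $2\lambda$. Hence $\lambda|F|\le N\int_Q|\nabla u|\one_{\{|\nabla u|>\lambda\}}$. By (ii), $v-\sT(u)$ and its gradient vanish a.e.\ outside $F$. On $F$ they are bounded by $l-k$ and $L+|\nabla u|$ respectively. This proves (iii).
\end{proof}

\subsection{Approximation in space}

Fix $\psi\in C_c^\infty(\Omega)$ with $|\psi|\le1$, and fix $c_0>0$. For large $\lambda$ let $\ell=c_0/\lambda$, and write $u_y=u(y+\cdot)|_Q$. Define
\[
\mathcal E_\lambda(u)=\ell^{-N}\!\int\psi(y)\,e(u_y)\,dy,\qquad
V_\lambda^\psi[u](x)=\ell^{-N}\!\int_Q\psi(x-z)\,(Pu_{x-z})(z)\,dz,
\]
and $\psi_\lambda(x)=\ell^{-N}\int_Q\psi(x-z)\,dz$. The constants below depend on $N,k,l,\psi,c_0$, but not on $\lambda$ or $u$.

\begin{prop}[Approximation in space]\label{prop:V}
Let $u\in L^2(\Omega)$.
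\begin{itemize}
\item[(i)] $\mathcal E_\lambda$ is of class $C^1$ on $L^2(\Omega)$, with gradient $V_\lambda^\psi[u]$. This function is bounded by $C$, is $C\lambda$-Lipschitz, and is supported in $\operatorname{supp}\psi+\overline Q$. If $u_j\rightharpoonup u$, then $\mathcal E_\lambda(u_j)\to\mathcal E_\lambda(u)$ and $V_\lambda^\psi[u_j]\to V_\lambda^\psi[u]$ uniformly.
\item[(ii)] As $\lambda\to\infty$, $\mathcal E_\lambda(u)\to\int\psi\sB(u)$. Moreover $V_\lambda^\psi[u]\to\psi\sT(u)$ and $V_\lambda^{\nabla\psi}[u]\to\sT(u)\nabla\psi$, boundedly and in $L^1$.
\item[(iii)] There is a constant $C_*$ such that, for $u\in W^{1,1}(\Omega)$,
\[
\nabla V_\lambda^\psi[u]=V_\lambda^{\nabla\psi}[u]+\psi_\lambda\nabla\sT(u)\one_{\{|\nabla u|\le\lambda\}}+C_*Z_\lambda,\qquad|Z_\lambda|\le\lambda.
\]
For every cube $Q'=y+Q$ with $3Q'\subset\Omega$, and every even convex $\Phi:\R^N\to\R$ with $\Phi(0)=0$,
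\begin{equation}\label{Z}
\int_{Q'}|Z_\lambda|\le C\int_{3Q'}|\nabla u|\one_{\{|\nabla u|>\lambda\}},\qquad\int_{Q'}\Phi(Z_\lambda)\le\int_{3Q'}\Phi(\nabla u).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Write $V=V_\lambda^\psi[u]$ and $v_y(x)=(Pu_y)(x-y)$. Then
\begin{equation}\label{Vavg}
V=\ell^{-N}\int\psi(y)\,v_y\one_{y+Q}\,dy.
\end{equation}
Hence $|V(x)-V(x')|\le(L+C/\ell)|x-x'|$. The rest of (i) follows from the properties of $e$ and $P$.

If $u$ is Lipschitz and $\lambda$ is large, then $Pu_y=\sT(u_y)$, and (ii) is immediate. The general case follows by density. Indeed, all quantities in (ii) are Lipschitz functions of $u\in L^1$, uniformly in $\lambda$, by Lemma~\ref{lem:P}(i).

For (iii) put $W=\nabla V-V_\lambda^{\nabla\psi}[u]$, so that $|W|\le C\lambda$. Let $I=\int_{3Q'}|\nabla u|\one_{\{|\nabla u|>\lambda\}}$. Only the points $y\in2Q'$ contribute to \eqref{Vavg} on $Q'$. For such $y$, Lemma~\ref{lem:P}(iii) and the trace inequality show that $(v_y-\sT(u))\one_{y+Q}$ has total variation at most $CI$, and $L^1$ norm at most $CI/\lambda$. Averaging in $y$ gives
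\[
\int_{Q'}\big|\nabla(V-\psi_\lambda\sT(u))\big|+\int_{Q'}\big|V_\lambda^{\nabla\psi}[u]-\sT(u)\nabla\psi_\lambda\big|\le CI.
\]
Therefore $\int_{Q'}|W-\psi_\lambda\nabla\sT(u)|\le CI$. Define
\[
Z_\lambda=\big(W-\psi_\lambda\nabla\sT(u)\one_{\{|\nabla u|\le\lambda\}}\big)/C_*,
\]
with $C_*\ge2$ so large that $|Z_\lambda|\le\lambda$. The first inequality in \eqref{Z} follows. Since $\Phi(Z_\lambda)\le\frac12\Phi(W)+\frac12\Phi(\nabla u)$, it remains to prove that
\begin{equation}\label{jensen}
\int_{Q'}\Phi(W)\le\int_{3Q'}\Phi(\nabla u).
\end{equation}

Divide $Q$ into $j^N$ equal cubes. Let $\Pi_j$ be the averaging operator of this partition and $X_j$ its range. By Lemma~\ref{lem:P}(i), the map $\Pi_jP:X_j\to X_j$ preserves order and is a contraction in $L^1$ and in $L^\infty$. The same is true of its mollification $P_j$ on the finite-dimensional space $X_j$, at radius $1/j$ in the supremum norm. So the Jacobian matrices of $P_j$ have nonnegative entries, and their row and column sums are at most $1$.

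Define $W_j$ in the same way as $W$, with $P_j\Pi_j$ in place of $P$. Since $P_j\Pi_j\to P$ pointwise on $L^2(Q)$, and boundedly, $W_j\to W$ in distributions. By the chain rule,
\[
W_j(x)=\ell^{-N}\int_Q\psi(x-z)\,\big[\mathcal R_{x-z}(\nabla u)_{x-z}\big](z)\,dz,\qquad\mathcal R_y=DP_j(\Pi_ju_y)\,\Pi_j.
\]
Apply Jensen's inequality, using the row sums, and then integrate, using the column sums. This gives
\[
\int_{Q'}\Phi(W_j)\le\ell^{-N}\int_{2Q'}\int_Q\mathcal R_y\big[\Phi(\nabla u)_y\big]\,dz\,dy\le\int_{3Q'}\Phi(\nabla u).
\]
Lower semicontinuity of convex integrals now yields \eqref{jensen}.
\end{proof}

\subsection{Summation over the levels}

Assume $(\mathcal S)$. Choose $c_0$ so that every cube of side $3\ell$ lies in a ball of radius $1/\lambda$. Write $K_n=K(\lambda_n)$ and $Z_n=Z_{\lambda_n}$. After discarding finitely many levels, we may assume that $3Q'\subset\Omega$ for all cubes $Q'$ of side $\ell$ that meet the support of $Z_n$.

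\begin{lem}\label{lem:sum}
There is a set $J\subset\mathbb N$ with $\sum_{n\in J}1/K_n=\infty$ such that, for a.e.\ $t$, every $u\in W^{1,1}(\Omega)\cap L^2(\Omega)$ and every measurable field $\sigma$,
\[
\sum_{n\in J}\frac1{K_n}\int_\Omega|\sigma\cdot Z_n|\,dx\le C\int_\Omega\big(M(\nabla u)+M^*(4\sigma)+h\big)\,dx.
\]
\end{lem}

\begin{proof}
\textbf{Choice of the levels.} Let $J_0$ consist of those $n$ for which $2^n/K_n\ge2^j/K_j$ for all $j\le n$. If $n\notin J_0$ and $j$ is the last element of $J_0$ before $n$, then $1/K_n<2^{j-n}/K_j$. Hence $\sum_{J_0}1/K_n=\infty$. Put $s_n=\lambda_n/K_n$. For $j<n$ in $J_0$ we have $K_n\le2^{n-j}K_j$, and so
\begin{equation}\label{sn}
s_n\ge2^{n-j}s_j,\qquad\lambda_{n-1}/K_n\ge s_j\quad\text{if }j\le n-2.
\end{equation}
Let $J$ be $J_0$ without its first two elements. For $n\in J$, let $n''$ be the second predecessor of $n$ in $J_0$.

\textbf{The energy of $Z_n$.} Put $\mu_j=M^+(\lambda_j)/\lambda_j$. By \eqref{sep},
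\begin{equation}\label{mu}
\mu_j\le\mu_{j+1}/2,\qquad M(\xi)\ge2\mu_{j-1}|\xi|\quad\text{for }|\xi|\ge\lambda_j.
\end{equation}
Cover the support of $Z_n$ by a grid of cubes $Q'$ of side $\ell$. For each of them let $\uM=M_{\mathcal B}(t,\cdot)$, where $\mathcal B\supset3Q'$ is a ball of radius $1/\lambda_n$. Set
\[
b=\lambda_{n-1}^{-1}\max_{|\xi|=\lambda_{n-1}}\uM(\xi),\qquad d=\lambda_n^{-1}\max_{|\xi|=2\lambda_n}\uM(\xi).
\]
Then $b\le\mu_{n-1}$ and $d\le2\mu_{n+1}$ a.e.\ in $3Q'$. The function
\[
\Phi(\xi)=\inf_\eta\big[(\uM(\eta)-b\lambda_{n-1})_++d|\xi-\eta|\big]
\]
is even and convex. It vanishes for $|\xi|\le\lambda_{n-1}$ and is at most $\min\{\uM(\xi),d|\xi|\}$. For $|\xi|\le\lambda_n$ it equals $(\uM(\xi)-b\lambda_{n-1})_+$, because the subgradients of this function are bounded by $d$ there. Thus $\uM(Z_n)\le b|Z_n|+\Phi(Z_n)$, and \eqref{Z} gives
\[
\int_{Q'}\big(b|Z_n|+\uM(Z_n)\big)\le C\int_{3Q'}e_n,
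\]
where
\[
e_n=\mu_{n-1}|\nabla u|\one_{\{|\nabla u|>\lambda_n\}}+\min\{M(\nabla u),2\mu_{n+1}|\nabla u|\}\one_{\{|\nabla u|>\lambda_{n-1}\}}.
\]
Suppose $\lambda_m<|\nabla u|\le\lambda_{m+1}$ at some point. By \eqref{mu}, the first terms of the $e_n$, and the second terms with $n\le m-2$, add up to at most $6\mu_{m-1}|\nabla u|\le3M(\nabla u)$. Three further terms remain, each at most $M(\nabla u)$. So $\sum_ne_n\le6M(\nabla u)$. Regarding $b=b_n$ and $\uM=\uM_n$ as piecewise constant in $x$, we obtain
\begin{equation}\label{Zsum}
\sum_{n\in J}\int_\Omega\big(b_n|Z_n|+\uM_n(Z_n)\big)\le C\int_\Omega M(\nabla u).
\end{equation}

\textbf{Pairing with $\sigma$.} The sets
\[
H(s)=\{x:\ M^+(s)\le2\max\{h,s|\sigma|\}\}
\]
decrease as $s$ increases. For $n\in J$ we split $\Omega$ into three parts.

On $H(s_n)$ we use $|\sigma\cdot Z_n|/K_n\le s_n|\sigma|$. If $x\in H(s)$, then \eqref{young} applied to $4\sigma$ gives $2s|\sigma|\le M^*(4\sigma)+2h$. Since the $s_n$ grow geometrically, at every point the sum of these contributions over $n\in J$ is at most $M^*(4\sigma)+2h$.

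On $H(s_{n''})\setminus H(s_n)$, Young's inequality and $(\mathcal M_K)$ give
\[
|\sigma\cdot Z_n|/K_n\le M^*(\sigma)+\uM_n(Z_n)+h.
\]
Each point belongs to at most two of these sets.

Finally, let $x\notin H(s_{n''})$ and put $s=\lambda_{n-1}/K_n$. By \eqref{sn}, $x\notin H(s)$. So $M^+(s)>2h$ and $M^+(s)>2s|\sigma|$. By $(\mathcal M_K)$, $M^+(s)\le b_n\lambda_{n-1}+h$. Therefore $s|\sigma|<M^+(s)/2<b_n\lambda_{n-1}$, that is, $|\sigma|<K_nb_n$. Hence $|\sigma\cdot Z_n|/K_n\le b_n|Z_n|$ at $x$.

Adding the three bounds and using \eqref{Zsum} proves the lemma.
\end{proof}

\section{Auxiliary results}

\subsection{Integration-by-parts formula}

\begin{prop}[Integration-by-parts formula]\label{prop:ibp}
Let $M$ satisfy $(\mathcal S)$. Suppose that $u\in V^M\cap L^\infty(0,T;L^2)$, $\sigma\in L_{M^*}$, $f\in L^1(0,T;L^2)$, and $\partial_tu=\dv\sigma+f$ in $\mathcal D'(\OT)$. Then for all $0\le t_1<t_2\le T$,
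\begin{equation}\label{ibp}
\Big[\int_\Omega\psi\beta(u)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\sigma\cdot\nabla(\psi\beta'(u))=\int_{t_1}^{t_2}\!\!\int_\Omega f\psi\beta'(u)
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $\psi$ is Lipschitz with compact support in $\Omega$, and either $\beta=B_{k,l}$ or $\beta$ is as in \eqref{ren}.
\item[(ii)] Condition \eqref{bdry} holds, $\psi=1$, and either $\beta=B_{-k,k}$ or $\beta(r)=r^2/2$. In this case $u\in C([0,T];L^2(\Omega))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) It suffices to treat $\psi\in C_c^\infty(\Omega)$ with $|\psi|\le1$, and $\beta=B_{k,l}$. Lipschitz $\psi$ follow by mollification. The other $\beta$ follow by piecewise linear approximation of $\beta'$. After multiplying $u,\sigma,f,k,l$ by a small constant, we may assume that $M(\nabla u)$ and $M^*(4\sigma)$ are integrable.

Extend $u$ outside $[0,T]$ by its end values, and $\sigma,f$ by zero. Let $u^\ve,\sigma^\ve,f^\ve$ be the mollifications in time. Then
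\[
\frac d{dt}\mathcal E_\lambda(u^\ve)=-\int_\Omega\sigma^\ve\cdot\nabla V_\lambda^\psi[u^\ve]+\int_\Omega f^\ve V_\lambda^\psi[u^\ve].
\]
For every $t$ we have $u^\ve(t)\rightharpoonup u(t)$. By Proposition~\ref{prop:V}(i), $\nabla V_\lambda^\psi[u^\ve]$ is bounded and converges weakly-$*$, while $\sigma^\ve$ and $f^\ve$ converge in $L^1$. Hence
\[
\big[\mathcal E_\lambda(u)\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\sigma\cdot\nabla V_\lambda^\psi[u]=\int_{t_1}^{t_2}\!\!\int_\Omega fV_\lambda^\psi[u].
\]
Take $\lambda=\lambda_n\to\infty$, and use Proposition~\ref{prop:V}(ii) and (iii). Since $\sigma\cdot\nabla u\in L^1$, all terms except the one containing $Z_n$ converge to the terms of \eqref{ibp}. So the limit
\[
\mathcal D=\lim_{n\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega\sigma\cdot Z_n
\]
exists, and \eqref{ibp} holds if $\mathcal D=0$. Integrating Lemma~\ref{lem:sum} in time gives $\sum_{n\in J}K_n^{-1}\int_\OT|\sigma\cdot Z_n|<\infty$. Since $\sum_{n\in J}K_n^{-1}=\infty$, we conclude that $\mathcal D=0$.

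This argument is local and does not use the boundary values of $u$. By reducing $c_0$, it also works if $(\mathcal M_K)$ is known only for balls of radius $r_0/s$, with $r_0>0$ fixed.

(ii) Let $\beta=B_{-k,k}$. On the torus this is a case of (i).

Let $M$ be isotropic. Near a boundary point write $\Omega=\{x_N>g(x')\}$, with $g$ Lipschitz. The map $\iota(x)=(x',2g(x')-x_N)$ is a bi-Lipschitz, volume-preserving involution of a suitable neighbourhood $U$. On $U\setminus\Omega$ set
\[
u=-u\circ\iota,\qquad f=-f\circ\iota,\qquad\sigma=-(D\iota\,\sigma)\circ\iota,\qquad M(t,x,\xi)=M(t,\iota(x),\xi),\qquad h=h\circ\iota.
\]
For $\phi\in C_c^\infty(U)$, the function $\phi-\phi\circ\iota$ is Lipschitz and vanishes on $\partial\Omega$. It is therefore an admissible test function, and the equation holds in $(0,T)\times U$. By isotropy, $\nabla u\in L_M$ and $\sigma\in L_{M^*}$ there. The extended $M$ satisfies $(\mathcal S)$ with balls of radius $r_0/s$.

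Apply (i) in $U$, with a Lipschitz $\psi$ such that $\psi=\psi\circ\iota$. Since $\beta$ is even, the two sides of $\partial\Omega$ contribute equally to \eqref{ibp}. A partition of unity now gives \eqref{ibp} with $\psi=1$. If $\Omega$ is a cube and $M$ is even in each $\xi_i$, the same argument applies with the reflections in the faces.

Letting $k\to\infty$ gives the formula for $\beta(r)=r^2/2$. So $\|u(t)\|$ is continuous, and weak continuity of $u$ improves to strong continuity.
\end{proof}

\subsection{Existence and contraction}

\begin{prop}\label{prop:wp}
Suppose that both conclusions of Proposition~\ref{prop:ibp} hold for the spaces $L_M$ and $L_{M^*}$. Then \eqref{eq} is well posed. If $u,u'$ are solutions with the same $f$, then $\|u(t)-u'(t)\|$ is nonincreasing. If $f=0$, then $\int_\Omega b_k(u(t))$ is nonincreasing, where $b_k=B_{-k-1,k+1}-B_{-k,k}$ and $k>0$.
\end{prop}

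The function $b_k$ is nonnegative and Lipschitz, and it vanishes exactly on $[-k,k]$. So the last assertion includes the maximum principle.

\begin{proof}
Apply Proposition~\ref{prop:ibp} to $u$ and to $u-u'$, and use ($\mathcal A$2) and ($\mathcal A$3). This gives everything except existence.

For existence, let $u_j$ be the Galerkin approximations associated with a sequence in $C_c^\infty(\Omega)$ whose span is dense in $C_c^\infty(\Omega)$ for the $C^1$ norm. They exist by Carath\'eodory's theorem, since $|A(\xi)|\le M(\xi)/c_A+M^+(1)$, and they satisfy \eqref{energy}. Write $A_j=A(\nabla u_j)$. Then $u_j$ is bounded in $L^\infty(0,T;L^2)$, and $M(\nabla u_j)$ and $M^*(A_j)$ are bounded in $L^1$.

By superlinearity and \eqref{young}, $\nabla u_j$ and $A_j$ are uniformly integrable. Along a subsequence, $u_j\to u$ weakly-$*$ in $L^\infty(0,T;L^2)$, and $\nabla u_j\rightharpoonup\nabla u$ and $A_j\rightharpoonup\sigma$ in $L^1$. We have $u\in V^M$, $\sigma\in L_{M^*}$, $\partial_tu=\dv\sigma+f$, $u(0)=u_0$ and $u_j(T)\rightharpoonup u(T)$.

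Compare the energy equality for $u_j$ with \eqref{ibp} for $u$. This gives
\[
\limsup_{j\to\infty}\int_\OT A_j\cdot\nabla u_j\le\int_\OT\sigma\cdot\nabla u.
\]
By ($\mathcal A$3), $\int_\OT(\sigma-A(\eta))\cdot(\nabla u-\eta)\ge0$ whenever $\eta$ and $A(\eta)$ are bounded. Lemma~\ref{lem:minty} shows that $\sigma=A(\nabla u)$.
\end{proof}

\subsection{Rearrangement by diffusion}\label{sec:mix}

We now prepare the counterexamples. The notation $\lambda_n,K_n$ is used afresh.

\textbf{The basic move.} On the square $\Sigma=[-1,1]^2$ let $\Psi_0(y)=|y|_\infty^2-1$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. The flow $X_s$ of $\nabla^\perp\Psi_0$ moves each concentric square of half-side $a$ along itself, counterclockwise, with speed $2a$. So $X_s(y)$ is Lipschitz in $(s,y)$, $X_s$ preserves area, and $X_1$ is the rotation by $\pi/2$. Let $r(s,y)$ be the first coordinate of $X_{-s}(y)$.

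Let $\saw$ be the $4$-periodic function that equals the identity on $[-1,1]$ and is even about $\pm1$. For $y\in\R^2$ put
\[
R(s,y)=r(s,\saw y_1,\saw y_2),\qquad\Psi(y)=(\saw'y_1)(\saw'y_2)\,\Psi_0(\saw y_1,\saw y_2).
\]
Both functions are bounded and Lipschitz, because $\Psi_0=0$ on $\partial\Sigma$. They satisfy
\begin{equation}\label{block}
\partial_sR+\nabla^\perp\Psi\cdot\nabla R=0,\qquad R(0,y)=\saw y_1,\qquad R(1,y)=\saw y_2.
\end{equation}
On each cell $\Sigma+2m$, $m\in\mathbb Z^2$, the function $R(s,\cdot)$ is uniformly distributed in $[-1,1]$.

\textbf{The stages.} Let $p>1$. Let $\lambda_n$ be positive integers and $K_n\ge1$ real numbers with
\[
\lambda_{n+1}\ge2\lambda_n,\qquad\sum_n1/K_n<\infty.
\]
Put $E_n=\lambda_{n+1}^p$, $\tau_n=1/(K_nE_n)$ and $t_n=\sum_{j\ge n}\tau_j$. Then $t_n\le C\lambda_n^{-p}$. Let $t_*=t_{n_0}$, where $n_0$ is large and will be fixed later; in particular $2t_*<T$.

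For $n\ge n_0$, \emph{stage $n$} is the set of times with $t_{n+1}\le|t-t_*|\le t_n$. On it we use the variable $\theta=(t_n-|t-t_*|)/\tau_n\in[0,1]$. Fix Lipschitz functions $\zeta_1,\zeta_2,\zeta_3:[0,1]\to[0,1]$ such that
\begin{itemize}
\item $\zeta_1(0)=\zeta_1(1)=0$, and $\zeta_1=1$ on $[\frac15,\frac45]$;
\item $\zeta_2=0$ outside $(\frac15,\frac45)$, and $\zeta_2=1$ on $[\frac25,\frac35]$;
\item $\zeta_3=0$ on $[0,\frac25]$, and $\zeta_3=1$ on $[\frac35,1]$.
\end{itemize}
Fix also smooth $1$-periodic functions $\phi_1,\phi_2\ge0$ of mean $1$, and a smooth $1$-periodic $\fa_0:\R\to[0,1]$, with $\fa_0=0$ on $\operatorname{supp}\phi_1$ and $\fa_0=1$ on $\operatorname{supp}\phi_2$.

Let $i(n)=1$ for odd $n$ and $i(n)=2$ for even $n$. In stage $n$ define
\[
\rho(t,x)=R\big(\zeta_3(\theta),\lambda_nx_{i(n)},\lambda_{n+1}x_{i(n+1)}\big),\qquad\fa(t,x)=\zeta_2(\theta)\,\fa_0(K_n\rho).
\]
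Put $\fa=0$ at all other times. By \eqref{block}, $\rho$ is continuous from one stage to the next. The function $\fa$ is locally Lipschitz for $t\ne t_*$, and $|\nabla\fa|\le CK_n\lambda_{n+1}$ in stage $n$. The cells shrink as $t\to t_*$. So for every continuous $F$ on $\overline\Omega\times[-1,1]$,
\begin{equation}\label{equi}
\int_\Omega F(x,\rho(t,x))\,dx\to\frac12\int_\Omega\int_{-1}^1F(x,\varrho)\,d\varrho\,dx\qquad\text{as }t\to t_*.
\end{equation}

Let $D_n$ be the diagonal $N\times N$ matrix with entry $\lambda_{n+1}$ in position $i(n+1)$ and $\lambda_n$ in the other positions. Write $|\xi|_n=|D_n^{-1}\xi|$.

We consider $N$-functions $M$ whose form in stage $n$ does not depend on $n_0$, apart from the shift in time. We call such an $M$ \emph{adapted} if the following conditions hold, with some $q\ge p$ and with constants independent of $n$.
\begin{itemize}
\item[(C1)] In stage $n$, $M(\xi)\le CE_n(1+|\xi|_n)^q$ wherever $\fa=0$.
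\item[(C2)] In stage $n$, $M(\xi)\ge cE_n|\xi|_n^p-CE_n$ everywhere, and $M(\xi)\ge cE_n(K_n|\xi|_n)^p-CE_n$ wherever $\fa=1$.
\item[(C3)] $M(t_*,x,\xi)=|\xi|^p$. On each compact time interval not containing $t_*$, $M$ is comparable either to $|\xi|^p+|\xi|^q$ or to $|\xi|^{p(t,x)}$ with a Lipschitz exponent $p(t,x)\ge p$. The comparison constants may depend on the interval.
\end{itemize}
The model functions in (C3) are isotropic, belong to $\nabla_2$, and satisfy $(\mathcal M_K)$ with bounded $K$ (Section~\ref{app:models}). Proposition~\ref{prop:ibp} concerns only the spaces $L_M$ and $L_{M^*}$. So for adapted $M$, Propositions~\ref{prop:ibp} and~\ref{prop:wp} apply on every such interval.

Let $\mathcal G$ be the set of finite sums $g(x,\varrho)=\sum_j\chi_j(x)\gamma_j(\varrho)$ with $\chi_j\in C_c^\infty(\Omega)$ and $\gamma_j\in C^\infty(\R)$. The next lemma says that near $t_*$ every solution follows the rearrangement $\rho$.

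\begin{lem}\label{lem:shadow}
Let $M$ be adapted and $g\in\mathcal G$. There are numbers $\ve_n(g)\to0$, independent of $n_0$ and of $A$, with the following property. Let $n\ge n_0$, and let $[s,s']$ be contained in $\{0<|t-t_*|\le t_n\}$. If $u$ is a weak solution on $[s,s']$ with $f=0$, then
\[
\|u(s')-g(\cdot,\rho(s'))\|\le\|u(s)-g(\cdot,\rho(s))\|+\ve_n(g).
\]
\end{lem}

\begin{proof}
We construct a function $w$, locally Lipschitz for $t\ne t_*$ and compactly supported in $x$, with $\partial_tw=\dv G+F$. In stage $n$ it will satisfy
\begin{gather}
|w-g(\cdot,\rho)|\le C/K_n,\qquad\int_{\text{stage }n}\|F\|\,dt\le C(1/K_n+1/\lambda_n),\label{w1}\\
\nabla w=\xi^1+\xi^2,\qquad|\xi^1|_n\le C\one_{\{\fa=0\}},\qquad|\xi^2|\le C,\label{w2}\\
|D_nG|\le CE_n\big(1+K_n\one_{\{\fa=1\}}\big).\label{w3}
\end{gather}
By linearity we may take $g=\chi(x)\gamma(\varrho)$. In stage $n$ put
\[
\gamma_i(\varrho)=\gamma\Big(\int_0^\varrho\phi_i(K_n\varrho')\,d\varrho'\Big),\quad i=1,2.
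\]
On $[-1,1]$ these functions are uniformly Lipschitz, and $|\gamma_i-\gamma|\le C/K_n$. Moreover $\gamma_1'(\rho)=0$ where $\fa_0(K_n\rho)>0$, and $\gamma_2'(\rho)=0$ where $\fa_0(K_n\rho)<1$. Define
\[
w=\chi\,\big[\gamma(\rho)+\zeta_1(\theta)(\gamma_1(\rho)-\gamma(\rho))\big].
\]
It is continuous from one stage to the next, and the first bound in \eqref{w1} holds. We have $|\nabla\rho|_n\le C$, and $\zeta_1=1$ wherever $\fa>0$. This gives \eqref{w2}, where $\xi^2$ is the term containing $\nabla\chi$.

By \eqref{block}, $\partial_s\gamma_2(R)=\dv_y(\Psi\nabla^\perp\gamma_2(R))$. The same equation gives $\partial_s(\gamma_1-\gamma_2)(R)=-\dv_y((\gamma_1-\gamma_2)(R)\nabla^\perp\Psi)$. Hence
\[
\partial_s\gamma_1(R)=\dv_yH,\qquad H=\Psi\gamma_2'(R)\nabla^\perp R-(\gamma_1-\gamma_2)(R)\nabla^\perp\Psi.
\]
Evaluate $H$ at the same arguments as $R$ in the definition of $\rho$. Regard it as a vector in $\R^N$ with components in the positions $i(n)$ and $i(n+1)$. Let dots denote derivatives in $t$. Wherever $\dot\zeta_3\ne0$ we have $\zeta_1=\zeta_2=1$, and so $|H|\le C(\one_{\{\fa=1\}}+1/K_n)$ there. It follows that $\partial_tw=\dv G+F$ with
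\[
G=\chi\,\dot\zeta_3D_n^{-1}H,\qquad F=\chi\,\dot\zeta_1(\gamma_1(\rho)-\gamma(\rho))-\dot\zeta_3\nabla\chi\cdot D_n^{-1}H.
\]
Since $|\dot\zeta_i|\le C/\tau_n=CK_nE_n$, we obtain \eqref{w3} and the second bound in \eqref{w1}.

By convexity, (C1) and \eqref{w2}, we have $M(2\nabla w/c_A)\le CE_n+M^+(C)$. Taking conjugates in (C2) gives
\[
M^*(\eta)\le CE_n\Big(1+\frac{|D_n\eta|}{E_n}\Big)^{p'}\quad\text{everywhere},\qquad M^*(\eta)\le CE_n\Big(1+\frac{|D_n\eta|}{K_nE_n}\Big)^{p'}\quad\text{where }\fa=1.
\]
So $M^*(2G)\le CE_n$ by \eqref{w3}. Put $\mathcal C=M(2\nabla w/c_A)+M^*(2G)$. Since $\tau_nE_n=1/K_n$,
\begin{equation}\label{cost}
\int_{\text{stage }n}\int_\Omega\mathcal C\le\frac C{K_n}+\int_{\text{stage }n}\int_\Omega M^+(C),
\end{equation}
and the right-hand side is summable in $n$.

Now apply Proposition~\ref{prop:ibp}(ii) to $u-w$. Young's inequality and ($\mathcal A$2) give
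\[
A\cdot\nabla w\le\tfrac12M(\nabla u)+M(2\nabla w/c_A),\qquad G\cdot\nabla u\le\tfrac12M(\nabla u)+M^*(2G),\qquad|G\cdot\nabla w|\le\mathcal C.
\]
Together with $A\cdot\nabla u\ge M(\nabla u)$, these yield
\[
\frac12\frac d{dt}\|u-w\|^2\le2\int_\Omega\mathcal C+\|F\|\,\|u-w\|.
\]
Therefore
\[
\|(u-w)(s')\|\le\|(u-w)(s)\|+2\Big(\int_s^{s'}\!\!\int_\Omega\mathcal C\Big)^{1/2}+\int_s^{s'}\|F\|\,dt.
\]
The lemma follows from \eqref{w1} and \eqref{cost}.
\end{proof}

\section{The main proofs}

\begin{prop}\label{prop:gap}
If $M$ is adapted and $n_0$ is large enough, then $M$ has a parabolic gap at $t_*$.
\end{prop}

\begin{proof}
Equip $Y=\Omega\times(-1,1)$ with the measure $\frac12dx\,d\varrho$, and write $\|g\|_Y$ for the $L^2$ norm. Put $\langle g\rangle(x)=\frac12\int_{-1}^1g(x,\varrho)\,d\varrho$. Throughout the proof $f=0$.

\textbf{Proof of (G1).} If $u\in V^M$, then $u\one_{\{|t-t_*|>\ve\}}\to u$ in $L^1$ and the gradients converge modularly, by dominated convergence. On the two remaining time intervals (C3) applies. There, density of smooth functions in norm is classical; see \cite{DNR} for variable exponents. The same holds on each time slice.

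\textbf{Solutions starting from $t_*$.} We claim that every $g\in L^\infty(Y)$ determines a function $U_g$ on $(t_*,T]$ that is a weak solution on each $[s,T]$ with $s>t_*$. As $t\downarrow t_*$ it satisfies
\begin{equation}\label{Ug}
b(U_g(t))\rightharpoonup\langle b(g)\rangle\text{ in }L^2(\Omega)\ \text{ for every Lipschitz }b,\qquad\|U_g(t)-U_{g'}(t)\|\to\|g-g'\|_Y.
\end{equation}

First let $g\in\mathcal G$. Let $u_n$ be the solution on $[t_*+t_n,T]$ with initial value $g(\cdot,\rho(t_*+t_n))$. By Lemma~\ref{lem:shadow} and the contraction property, $\|u_m-u_n\|\le\ve_n(g)$ on $[t_*+t_n,T]$ for $m>n$. So $u_n$ converges in $C([s,T];L^2)$ for each $s>t_*$. By contraction again, the limit $U_g$ is the solution on $[s,T]$ with initial value $U_g(s)$. Lemma~\ref{lem:shadow} gives $\|U_g(t)-g(\cdot,\rho(t))\|\to0$ as $t\downarrow t_*$. So \eqref{Ug} follows from \eqref{equi}.

In particular $\sup_t\|U_g(t)-U_{g'}(t)\|=\|g-g'\|_Y$. Since $\mathcal G$ is dense in $L^2(Y)$, the map $g\mapsto U_g$ extends by continuity, and \eqref{Ug} persists. This proves the claim.

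Let $k>\|g\|_\infty$. The quantity $\int b_k(U_g(t))$ is nonincreasing, and it tends to $0$ as $t\downarrow t_*$ by \eqref{Ug}. Hence $|U_g|\le k$. The energy equality on $[s,T]$ gives $\int_{t_*}^T\!\int_\Omega A\cdot\nabla U_g\le\frac12\|g\|_Y^2$. By ($\mathcal A$2), $M(\nabla U_g)$ and $M^*(A)$ are therefore integrable up to $t_*$.

\textbf{The solution before $t_*$.} Let $u_0\in L^\infty(\Omega)$. By Proposition~\ref{prop:wp} there is exactly one weak solution $u$ on $[0,t_*)$. It is bounded, and $M(\nabla u)$, $M^*(A)$ and $A\cdot\nabla u$ are integrable up to $t_*$. By \eqref{ibp}, $\int\psi\beta(u(t))$ converges as $t\uparrow t_*$, for all $\beta\in C^2(\R)$ and $\psi\in C_c^\infty(\Omega)$. So there is a Young measure $(\nu_x)_{x\in\Omega}$ with
\begin{equation}\label{nu}
\beta(u(t))\rightharpoonup\int\beta\,d\nu_x\qquad\text{as }t\uparrow t_*.
\end{equation}
Let $\bar u(x)$ be the barycentre of $\nu_x$.

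\textbf{Proof of (G2).} Suppose $\langle g\rangle=\bar u$. Then $u(t)$ and $U_g(t)$ have the same weak limit at $t_*$. Their concatenation is thus a bounded weak solution on $[0,T]$. By \eqref{Ug}, the functions $g=\bar u(x)+c\varrho$, $c\in\R$, give pairwise different solutions.

\textbf{Proof of (G3).} Fix $g^\circ=\chi(x)\varrho$ with $0\ne\chi\in C_c^\infty(\Omega)$, and put $m=\|g^\circ\|_Y$. Choose $n_0$ so that $\ve_{n_0}(g^\circ)<m/6$. Let $u_0\in L^\infty(\Omega)$ satisfy $\|u_0-g^\circ(\cdot,\rho(0))\|<m/6$. Lemma~\ref{lem:shadow} gives $\|u(t)-g^\circ(\cdot,\rho(t))\|<m/3$ for all $t<t_*$. By \eqref{equi}, $g^\circ(\cdot,\rho(t))$ tends weakly to $0$ and its norm tends to $m$. Hence
\[
\|\bar u\|\le m/3<2m/3\le\lim_{t\uparrow t_*}\|u(t)\|.
\]
So no weak solution is strongly continuous at $t_*$. Moreover, $\nu_x$ is not a Dirac mass for $x$ in a set of positive measure.

For $g=\bar u$, the concatenated solution loses the energy $\frac12(\lim_{t\uparrow t_*}\|u(t)\|^2-\|\bar u\|^2)>0$ at time $t_*$. It violates \eqref{energy} for all $t>t_*$. It also violates \eqref{ren} for any $\beta$ that equals $r^2$ on its range.

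Finally, let $g_0(x,\cdot)$ be the nondecreasing function on $(-1,1)$ whose distribution is $\nu_x$. For $c\in[0,2)$ put $g_c(x,\varrho)=g_0(x,\varrho+c)$, where the addition is modulo $2$. A nonconstant monotone function is not invariant under any nontrivial cyclic shift. So the $g_c$ are pairwise different, and hence so are the $U_{g_c}$.

Each $g_c(x,\cdot)$ has distribution $\nu_x$. By \eqref{Ug} and \eqref{nu}, the weak limits of $\beta(u(t))$ and of $\beta(U_{g_c}(t))$ at $t_*$ agree for every $\beta\in C^2(\R)$. Therefore the concatenation satisfies \eqref{ren} across $t_*$. Taking $\beta(r)=r^2$ shows that it satisfies \eqref{energy} for all $t\ne t_*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:iso} and~\ref{th:aniso}]
The positive statements follow from Lemma~\ref{lem:S} and Propositions~\ref{prop:ibp} and~\ref{prop:wp}.

Suppose that the condition on $K$ fails. Choose the levels as follows.
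\begin{itemize}
\item In Theorem~\ref{th:iso}, let $\lambda_n=2^n$.
\item In Theorem~\ref{th:aniso}(a), let $\lambda_n=\lfloor\exp(\gamma^n)\rfloor$ with $\gamma=1+(q-p)/(4p)$.
\item In Theorem~\ref{th:aniso}(b), choose $\lambda_n$ growing so fast that $\lambda_{n+1}\ge2\lambda_n$ and $K(\sqrt{\lambda_n})\ge n^2$.
\end{itemize}
In the first and third cases $p>1$ is arbitrary. In each case $\sum_n1/K(\sqrt{\lambda_n})<\infty$. Put $K_n=\min\{K(\sqrt{\lambda_n})/2,n^2\}$. Then $\sum_n1/K_n<\infty$, and $1\le K_n\le\sqrt{\lambda_n}$ for large $n$.

In stage $n$ define
\begin{equation}\label{Mex}
M=M_0+\fa\,E_n(K_n|\xi|_n-1)_+^p,\qquad M_0=|\xi|^p+E_n(|\xi|_n-1)_+^p.
\end{equation}
At all other times let $M=|\xi|^p$. In the case of Theorem~\ref{th:iso}, replace $|\xi|_n$ in \eqref{Mex} by the comparable quantity $|\xi|/\lambda_n$. Then $M$ is isotropic and $M/|\xi|^p$ is nondecreasing in $|\xi|$, so $M\in\nabla_2$.

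In all cases $M$ is even in each $\xi_i$, and $M=|\xi|^p$ for $|\xi|\le\sqrt{\lambda_n}$ in stage $n$. Hence $M(\cdot,\cdot,\xi)$ is bounded for each $\xi$. In case (a) we have $K_n\lambda_{n+1}/\lambda_n\le\lambda_n^{2(\gamma-1)}$ for large $n$. For $|\xi|\ge1$ this gives
\[
|\xi|^p\le M\le3|\xi|^{p+4p(\gamma-1)}=3|\xi|^q.
\]
So $M$ belongs to the required class. It is adapted: (C1) holds because $|\xi|^p\le E_n|\xi|_n^p$, (C2) is clear from \eqref{Mex}, and away from $t_*$ the function $M$ is comparable to $|\xi|^p$.

It remains to check $(\mathcal M_K)$. The function $M_0$ is convex and independent of $x$, so $M_0\le M_{\mathcal B}$. Let $|\xi|\le s$. If the term of \eqref{Mex} containing $\fa$ vanishes at $\xi/K(s)$, then $M(\xi/K(s))\le M_0(\xi)$. Otherwise $s>\lambda_n/K_n\ge\sqrt{\lambda_n}$, so that $K(s)\ge2K_n$. Then
\[
M(\xi/K(s))\le2M_0(\xi/2)\le M_0(\xi).
\]
Thus $(\mathcal M_K)$ holds with $h=0$, and Proposition~\ref{prop:gap} completes the proof.
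\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:px}--\ref{cor:lin}]
The positive statements follow from Theorem~\ref{th:iso} and Section~\ref{app:models}.

For the negative ones take $\lambda_n=2^n$. Let $1/r_n=CK_n\lambda_n$ be a bound for the spatial Lipschitz constant of $\fa$ in stage $n$. Condition (C2) holds as soon as $M\ge|\xi|^p-1$ everywhere and
\begin{equation}\label{C2'}
M(\xi)\ge(K_n|\xi|)^p\qquad\text{for }|\xi|\ge\lambda_n/K_n,\text{ wherever }\fa=1.
\end{equation}

\textbf{Variable exponent.} Let $p=p_-$ and $\omega(r)=\kappa\log\log(1/r)/\log(1/r)$. Take $K_n=n^\delta$ with $1<\delta<\kappa/p$, and put $p(t,x)=p+\omega(r_n)\fa$ in stage $n$ and $p(t,x)=p$ at all other times. This exponent is continuous, and (C1) and (C3) are clear. For small $r$, $\omega(r)$ increases and $\omega(r)/r$ decreases. So, with $r=|x-y|$,
\[
|p(t,x)-p(t,y)|\le\omega(r_n)\min\{1,r/r_n\}\le\omega(r).
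\]
Finally, $\omega(r_n)\log(\lambda_n/K_n)=(\kappa+o(1))\log n$, which exceeds $p\log K_n$ for large $n$. This gives \eqref{C2'}.

\textbf{Double phase.} Take $K_n=n^2$ and $a=|t-t_*|^{q/p}+r_n^\alpha\fa$, where the second term is present only during the stages. Then $a$ is bounded in $C^{0,\alpha}$, uniformly in $t$. Since $|t-t_*|\le C\lambda_n^{-p}$ in stage $n$, (C1) holds. Away from $t_*$, $M$ is comparable to $|\xi|^p+|\xi|^q$. As $q-p>\alpha$, we have $r_n^\alpha(\lambda_n/K_n)^{q-p}\ge K_n^p$ for large $n$. This gives \eqref{C2'}.

\textbf{Linear equations.} Take $p=2$ and $K_n=n^\delta$ with $1<\delta<1/(2\theta)$. Put $a=1+K_n^2\fa$ in stage $n$ and $a=1$ at all other times. Then (C1)--(C3) hold. Moreover $\exp(a^\theta)\in L^1$, because $\sum_n4^{-n}\exp(Cn^{2\delta\theta})<\infty$.

In each case Proposition~\ref{prop:gap} applies.
\end{proof}

\section{Appendix}

\subsection{Balance conditions in the model cases}\label{app:models}

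Let $\mathcal B$ be a ball of radius $1/s$, and let $|\xi|\le s$.

\textbf{Variable exponent.} Let $p_1$ be the infimum of $p(t,\cdot)$ on $\mathcal B\cap\Omega$, and let $\omega(s)$ bound its oscillation there. Then $M_{\mathcal B}(\xi)\ge|\xi|^{p_1}-1$. If $K(s)\ge s^{\omega(s)/p_-}$, then
\[
(|\xi|/K(s))^{p(t,x)}\le1+|\xi|^{p_1}s^{\omega(s)}K(s)^{-p_-}\le M_{\mathcal B}(\xi)+2.
\]
Under \eqref{modulus} we may take $K(s)=C(\log(e+s))^{\kappa/p_-}$. This satisfies \eqref{osg} when $\kappa\le p_-$. For a Lipschitz exponent $K$ can be taken bounded.

\textbf{Double phase.} Let $a_1$ be the infimum of $a(t,\cdot)$ on $\mathcal B\cap\Omega$. Then $M_{\mathcal B}(\xi)\ge|\xi|^p+a_1|\xi|^q$. If $q\le p+\alpha$, it follows that
\[
M(\xi)\le M_{\mathcal B}(\xi)+Cs^{q-p-\alpha}|\xi|^p\le CM_{\mathcal B}(\xi).
\]
By convexity, $(\mathcal M_K)$ holds with constant $K$.

\textbf{Linear equations.} Take $K(s)=1+(4/c)\log s$. Where $a\le K(s)^2$, we have $M(\xi/K(s))\le|\xi|^2\le M_{\mathcal B}(\xi)$. Elsewhere $s<\exp(c\sqrt a/4)$, so $M(\xi/K(s))\le a\exp(c\sqrt a/2)$. The last function is integrable and serves as $h$.

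\subsection{Admissible operators}\label{app:A}

Each $N$-function constructed above has the form $M(\xi)=\sum_jF_j(|L_j\xi|)$. Here the $L_j$ are invertible matrices depending on $t$, and $F_j=F_j(t,x,\cdot)$ is convex with $F_j(s)=o(s)$ at $0$. Put
\[
A(\xi)=\sum_j\frac{F_j(|L_j\xi|)}{|L_j\xi|^2}\,L_j^TL_j\xi.
\]
This field is continuous, and it is monotone because $F_j(s)/s$ is nondecreasing. Clearly $A(\xi)\cdot\xi=M(\xi)$. The inequality $s'F_j(s)/s\le F_j(s)+F_j(s')$ gives $M^*(A(\xi))\le M(\xi)$. So ($\mathcal A$1)--($\mathcal A$3) hold for every $c_A\le1$. In the three corollaries we obtain the $p(t,x)$-Laplacian, the double phase operator and $\dv(a\nabla u)$.

\subsection{Monotonicity trick}

The following is a version of the Minty argument used in \cite{CGZ}.

\begin{lem}\label{lem:minty}
Let $A$ satisfy $(\mathcal A1)$ and $(\mathcal A2)$, and let $\xi\in L_M$ and $\sigma\in L_{M^*}$. Suppose that $\int_\OT(\sigma-A(\eta))\cdot(\xi-\eta)\ge0$ whenever $\eta$ and $A(\eta)$ are bounded. Then $\sigma=A(\xi)$.
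\end{lem}

\begin{proof}
Since $A$ is continuous in its last variable and $A(\eta)\cdot\eta\ge0$, we have $A(0)=0$. The sets
\[
F_j=\Big\{|\xi|\le j,\ \max_{|\eta|\le|\xi|+1}|A(\eta)|\le j\Big\}
\]
increase to a set of full measure. Let $i\le j$, $|z|\le1$ and $0<\ve<1$, and take $\eta=\xi\one_{F_j}+\ve z\one_{F_i}$. Then
\[
\ve\int_{F_i}(\sigma-A(\xi+\ve z))\cdot z\le\int_{\OT\setminus F_j}\sigma\cdot\xi.
\]
Let $j\to\infty$, divide by $\ve$, and let $\ve\to0$. We get $\int_{F_i}(\sigma-A(\xi))\cdot z\le0$ for all such $z$ and all $i$, which proves the lemma.
\end{proof}

\end{document}
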